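\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage[ruled]{algorithm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\title{A Simpler Approximation Algorithm for Norm Multiway Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In $\ell_p$-norm Multiway Cut, we split an $n$-vertex graph into $k$ parts, one for each of $k$ terminals, and pay the $\ell_p$ norm of the edge boundaries of the parts. Carlson, Jafarov, Makarychev, Makarychev, and Shan (ESA 2023) proved that the problem has an $O(\log^{1/2} n\log^{1/2+1/p} k)$ approximation. We give a short proof of their theorem, with the better factor $O(\sqrt{\log n\log k})$. We call the same subroutine for finding a single cut, but replace their multiplicative weights, random sampling, and iterative repair with one deterministic loop, which we analyze using the max-flow min-cut theorem.

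The same loop gives an $O(\log^{1/2} n\log^{3/2} k)$ approximation for every monotonic norm with a minimization oracle.
\end{abstract}

\section{Introduction}

We study Multiway Cut with a norm objective. The input is an undirected graph $G=(V,E)$ on $n$ vertices, edge weights $w:E\to\bbR_{\ge 0}$, and a set $T=\{t_1,\dots,t_k\}$ of $k\ge 2$ terminals. A \emph{multiway cut} is a partition $P_1,\dots,P_k$ of $V$ with $t_i\in P_i$. The \emph{boundary} $\delta(S)$ of a set $S$ is the weight of the edges with exactly one endpoint in $S$. The classical objective is $\sum_i\delta(P_i)$. Dahlhaus, Johnson, Papadimitriou, Seymour, and Yannakakis~\cite{DJPSY94} showed that minimizing it is NP-hard for $k\ge3$ and gave a $(2-2/k)$ approximation. A line of work based on the relaxation of C\u{a}linescu, Karloff, and Rabani~\cite{CKR00} has lowered the factor to $1.2787$~\cite{BHPZ26}.

Svitkina and Tardos~\cite{ST04} proposed the objective $\max_i\delta(P_i)$. For this objective, Bansal, Feige, Krauthgamer, Makarychev, Nagarajan, Naor, and Schwartz~\cite{BFK14} obtained an $O(\sqrt{\log n\log k})$ approximation. Chandrasekaran and Wang~\cite{CW21} interpolated between the two objectives with $\ell_p$-norm Multiway Cut:
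\[
\textbf{minimize:}\quad\Big(\sum_{i=1}^k\delta(P_i)^p\Big)^{1/p}.
\]
Their approximation factor is $O(\log^{3/2}n\log^{1/2}k)$. Carlson, Jafarov, Makarychev, Makarychev, and Shan~\cite{CJMMS23} improved it to $O(\log^{1/2}n\log^{1/2+1/p}k)$, and we know of no later improvement or simplification. Both papers reduce the problem to Unbalanced Terminal Cut, which asks for a single set of large measure and small boundary, and solve the latter with an algorithm from~\cite{BFK14}. In this paper, we give a simpler reduction to the same problem. It is deterministic and loses only a constant factor.

\subsection{Our Results}

Our main result implies Theorem~1.1 of~\cite{CJMMS23} and removes the factor $\log^{1/p}k$ from it.

\begin{theorem}\label{thm:lp}
For every $p>1$, $\ell_p$-norm Multiway Cut can be approximated within a factor of $O(\sqrt{\log n\log k})$, with high probability, in randomized polynomial time. The hidden constant does not depend on $p$.
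\end{theorem}

The argument also applies to Norm Multiway Cut~\cite{CJMMS23}, whose objective is $\norm{(\delta(P_1),\dots,\delta(P_k))}$ for a given monotonic norm. A norm is \emph{monotonic} if it is nondecreasing in the absolute value of each coordinate. A \emph{minimization oracle} takes a number $s$ and returns a set $I\subseteq[k]$ of size $s$ whose indicator vector $\one_I$ has the least norm. We assume that the norm can be evaluated in polynomial time.

\begin{theorem}\label{thm:norm}
For every monotonic norm with a minimization oracle, Norm Multiway Cut can be approximated within a factor of $O(\log^{1/2}n\log^{3/2}k)$, with high probability, in randomized polynomial time.
\end{theorem}

The factors in~\cite{CJMMS23} are $O(\log^{1/2}n\log^{7/2}k)$ with this oracle and $O(\log^{1/2}n\log^{5/2}k)$ with a stronger one. We prove Theorem~\ref{thm:lp} in Section~\ref{sec:lp}. Section~\ref{sec:norm} is needed only for Theorem~\ref{thm:norm}.

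\subsection{Proof Overview}

Call a set \emph{valid} if it contains at most one terminal. As in~\cite{CJMMS23}, the task is to cover $V$ by valid sets whose boundaries are small in both the $\ell_1$ and the $\ell_p$ norm. To get there, the proof in~\cite{CJMMS23} covers every vertex $\Omega(\log n)$ times by multiplicative weights, samples from this cover, and makes the sampled sets disjoint in a random order. It then repairs the pieces that became too expensive, rounds the edge weights so that the repair terminates quickly, and separately bounds the boundary of the uncovered set. Our proof has none of these steps.

Instead, we give each set $S$ a level $j$ with $2^j\approx\max\{1,\delta(S)^{p-1}\}$, so that its cost becomes the linear quantity $2^j\delta(S)$. We keep a price $c_j(v)$ for covering vertex $v$ at level $j$, and use the prices as capacities in a network with one copy of $G$ per level. If the network has a small cut, then this cut chooses a level for every vertex and yields the cover. Otherwise, it has a large flow. We pass the flow, as a measure on $V$, to the Unbalanced Terminal Cut algorithm and get a set $S$ that sends much more flow than its boundary can carry. The prices inside $S$ must then be high, and we lower them by resetting them to the cost of the boundary of $S$. Since prices are nonnegative, this cannot go on for long.

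Several ingredients come from earlier work. The averaging in Claim~\ref{clm:select} and the uncrossing in Lemma~\ref{lem:uncross} are due to Chandrasekaran and Wang~\cite{CW21}. Aggregating by means of an $\ell_1$ and an $\ell_p$ bound is the idea of~\cite{CJMMS23}; we implement it with Graham's list scheduling~\cite{Graham66}. Layered networks of our kind are used for labeling problems by Ishikawa~\cite{Ishikawa03}. Trading the cut edges inside a set for the boundary of that set is a familiar move, which appears in~\cite{ST04,BFK14} and in hierarchical decompositions such as~\cite{RST14}. What is new here is the covering procedure, in which the maximum flow decides where to make this trade.

\section{\texorpdfstring{$\ell_p$}{lp}-norm Multiway Cut}\label{sec:lp}

In this section, we prove Theorem~\ref{thm:lp}. We construct a cover in Section~\ref{sec:covering} and turn it into a multiway cut in Section~\ref{sec:aggregation}.

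Let $P_1^*,\dots,P_k^*$ be an optimal solution, and let $\opt$ be its cost. We write $w(v,X)$ for the weight of the edges from $v$ to $X$, and $f(X)=\sum_{v\in X}f(v)$ for a function $f$ on $V$. We use two standard inequalities, both of which can be checked edge by edge:
\begin{equation}\label{eq:cuts}
\delta(A\cup B)\le\delta(A)+\delta(B),
\qquad
\delta(A\setminus B)+\delta(B\setminus A)\le\delta(A)+\delta(B).
\end{equation}
Apart from the max-flow min-cut theorem, our only tool is the Unbalanced Terminal Cut (UTC) algorithm, on which~\cite{CW21} and~\cite{CJMMS23} also rely.

\begin{theorem}[Bansal et al.~\cite{BFK14}; see {\cite[Section 2]{CW21}} for this formulation]\label{thm:utc}
There are a constant $\gamma\in(0,1]$ and a randomized polynomial-time algorithm with the following guarantee. It is given $G$, $w$, $T$, a measure $\mu:V\to\bbR_{\ge0}$, and $\rho\in(0,1/2]$. If a valid set $P$ has $\mu(P)\ge\rho\,\mu(V)$, then with high probability the algorithm returns a valid set $S$ with
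\[
\mu(S)\ge\gamma\rho\,\mu(V)
\qquad\text{and}\qquad
\delta(S)\le O\big(\sqrt{\log n\log(1/\rho)}\big)\cdot\delta(P).
\]
\end{theorem}

We always take $\rho\ge1/k^2$, and we let $\alpha=O(\sqrt{\log n\log k})$ bound the approximation factor in this range. Repetition makes the failure probability exponentially small. We make polynomially many calls, so we assume that none of them fails.

If $\opt=0$, then the components formed by the edges of positive weight give a solution of cost zero. Otherwise, $\opt$ lies between the least positive edge weight and twice the total weight. We multiply all weights by a power of two so that
\begin{equation}\label{eq:scale}
\tfrac12\,k^{1/p}\le\alpha\cdot\opt\le k^{1/p}.
\end{equation}
There are polynomially many candidates for this power. We try them all, abandon any run in which the search in Claim~\ref{clm:select} below finds no set, and output the best solution. It therefore suffices to analyze a run that satisfies~\eqref{eq:scale}.

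\subsection{Covering Procedure}\label{sec:covering}

Set $\Lambda=14k/\gamma$ and $L=\lceil\log_2k\rceil$. Our goal is the following lemma.

\begin{lemma}\label{lem:cover}
Algorithm~\ref{alg:cover} runs in polynomial time and returns valid sets $B_1,\dots,B_R$ that cover $V$ and satisfy
\[
\sum_{r=1}^R\delta(B_r)\le2\Lambda
\qquad\text{and}\qquad
\sum_{r=1}^R\delta(B_r)^p\le2\Lambda.
\]
\end{lemma}

We first explain how the algorithm selects one set.

\begin{claim}\label{clm:select}
Given a measure $\mu$ with $\mu(V)\ge\Lambda$, we can find in polynomial time a valid set $S$ and a level $j\in\{0,\dots,L\}$ such that $\delta(S)^{p-1}\le2^j$ and
\begin{equation}\label{eq:heavy}
\mu(S)\ge3\cdot2^j\delta(S)+1.
\end{equation}
\end{claim}

\begin{proof}
Let $m_i=\max\{1,\lceil(\alpha\,\delta(P_i^*))^p\rceil\}$. By~\eqref{eq:scale}, we have $m_i\le k$ and $\sum_i m_i\le2k$. Hence some $i$ has $\mu(P_i^*)\ge\frac{m_i}{2k}\mu(V)$. We run UTC with $\rho=m/(2k)$ for $m=1,\dots,k$, and keep a valid output $S$ with
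\[
\delta(S)^p\le m\qquad\text{and}\qquad\mu(S)\ge7m.
\]
The call with $m=m_i$ provides one, since $\gamma\rho\Lambda=7m$.

Let $j\ge0$ be the least integer with $\delta(S)^{p-1}\le2^j$. If $j=0$, then $\delta(S)\le1\le m$. If $j>0$, then $\delta(S)>1$, and so $2^j<2^j\delta(S)<2\delta(S)^p\le2m\le2k$. In both cases $j\le L$ and $2^j\delta(S)\le2m$, which gives~\eqref{eq:heavy}.
\end{proof}

Given prices $c_j(v)\ge0$ for $v\in V$ and $0\le j\le L$, we define a network $N$ on $V\times\{0,\dots,L+1\}$. The nodes $(v,0)$ are sources and the nodes $(v,L+1)$ are sinks. The network has
\begin{itemize}
\item an arc from $(v,j)$ to $(v,j+1)$ of capacity $c_j(v)$, for $v\in V$ and $0\le j\le L$;
\item an undirected edge between $(u,j)$ and $(v,j)$ of capacity $2^jw(uv)$, for $uv\in E$ and $1\le j\le L$.
\end{itemize}
For a flow in $N$, let $\mu(v)\ge0$ be the amount that leaves the source $(v,0)$. The value of the flow is $\mu(V)$.

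\begin{algorithm}[ht]
\caption{Covering Procedure}
\label{alg:cover}
\begin{algorithmic}
\STATE Set $c_j(v)=\Lambda$ for all $j$ and $v$.
\WHILE{a maximum flow in $N$ has value $\mu(V)\ge\Lambda$}
\STATE Apply Claim~\ref{clm:select} to $\mu$ to get a set $S$ and a level $j$.
\STATE Reset $c_j(v)=2^j\,w(v,V\setminus S)$ for every $v\in S$.
\ENDWHILE
\STATE Let $(S_1,j_1),\dots,(S_R,j_R)$ be the selected pairs, in order.
\STATE Find a minimum cut in $N$. Let $X_j=\{v:(v,j)\text{ is on the source side}\}$ and $A_j=X_j\setminus X_{j+1}$.
\STATE Let $Q_r$ consist of the vertices $v\in A_{j_r}$ for which $S_r$ is the last set of level $j_r$ that contains $v$.
\RETURN $B_1,\dots,B_R$, where $B_r$ is whichever of $Q_r$ and $S_r$ has the smaller boundary.
\end{algorithmic}
\end{algorithm}

The next two claims hold for any $L$ and $\Lambda$, and use nothing about the selected pairs except~\eqref{eq:heavy}.

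\begin{claim}\label{clm:stop}
The loop stops after at most $n(L+1)\Lambda$ iterations.
\end{claim}

\begin{proof}
Consider an iteration that selects $(S,j)$. The net flow out of $S\times\{0,\dots,j\}$ is $\mu(S)$, and it is at most the capacity leaving this set. Thus,
\[
\mu(S)\le c_j(S)+\sum_{i=1}^j2^i\delta(S)\le c_j(S)+2\cdot2^j\delta(S).
\]
By~\eqref{eq:heavy}, $c_j(S)\ge2^j\delta(S)+1$ before the reset. After the reset, $c_j(S)=2^j\delta(S)$. So the sum of all prices, which starts at $n(L+1)\Lambda$ and stays nonnegative, drops by at least $1$.
\end{proof}

\begin{claim}\label{clm:pieces}
The sets $Q_1,\dots,Q_R$ cover $V$, and $\sum_r2^{j_r}\delta(Q_r)\le2\Lambda$.
\end{claim}

\begin{proof}
Since $X_0=V$ and $X_{L+1}=\varnothing$, the sets $A_0,\dots,A_L$ cover $V$. The final maximum flow has value less than $\Lambda$, so the capacity of the minimum cut is
\begin{equation}\label{eq:mincut}
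\sum_{j=0}^L\big(c_j(A_j)+2^j\delta(X_j)\big)<\Lambda.
\end{equation}
In particular, every $v\in A_j$ has $c_j(v)<\Lambda$. Its price has been reset, so it lies in a selected set of level $j$. Therefore, the sets $Q_r$ with $j_r=j$ partition $A_j$, and all the sets $Q_r$ together cover $V$.

Fix $j$, and consider an edge $uv$ with $u\in Q_s$ and $v\in Q_r$, where $s<r$ and $j_s=j_r=j$. Then $u\notin S_r$ by the definition of $Q_s$, and $c_j(v)=2^jw(v,V\setminus S_r)$ by the definition of $Q_r$. Hence this edge contributes $2^jw(uv)$ to $c_j(v)$. It follows that the edges between different pieces of $A_j$ weigh at most $2^{-j}c_j(A_j)$ in total, and so
\[
\sum_{r:\,j_r=j}2^j\delta(Q_r)\le2c_j(A_j)+2^j\delta(A_j).
\]
By~\eqref{eq:cuts}, $\delta(A_j)\le\delta(X_j)+\delta(X_{j+1})$, and thus $\sum_j2^j\delta(A_j)\le2\sum_j2^j\delta(X_j)$. Summing the last display over $j$, we get at most twice the left-hand side of~\eqref{eq:mincut}.
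\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
The running time is polynomial by Claim~\ref{clm:stop}. Since $Q_r\subseteq B_r\subseteq S_r$, the sets $B_r$ are valid and cover $V$. By the choice of $B_r$,
\[
\delta(B_r)\le\delta(Q_r)\le2^{j_r}\delta(Q_r)
\qquad\text{and}\qquad
\delta(B_r)^p\le\delta(S_r)^{p-1}\delta(Q_r)\le2^{j_r}\delta(Q_r).
\]
Both bounds now follow from Claim~\ref{clm:pieces}.
\end{proof}

\subsection{Uncrossing and Aggregation Procedures}\label{sec:aggregation}

It remains to make the sets disjoint and merge them into $k$ parts.

\begin{lemma}\label{lem:uncross}
In polynomial time, we can shrink the sets of any cover of $V$ so that they partition $V$ and no boundary increases.
\end{lemma}

\begin{proof}
Visit each pair of sets $A,B$ once. By~\eqref{eq:cuts}, $\delta(A\setminus B)\le\delta(A)$ or $\delta(B\setminus A)\le\delta(B)$. Replace $A$ with $A\setminus B$ in the first case, and otherwise replace $B$ with $B\setminus A$. This preserves the union and makes the pair disjoint. The pair stays disjoint because sets only shrink.
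\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Apply Lemma~\ref{lem:uncross} to the cover from Lemma~\ref{lem:cover}. We get a partition into valid sets that satisfies both bounds of Lemma~\ref{lem:cover}. Start part $P_i$ with the set containing $t_i$. The \emph{load} of a part is the sum of the boundaries of the sets placed in it. Add the remaining sets one at a time, each to a part of least load. These sets contain no terminals, so the result is a multiway cut.

Let $z_i$ be the boundary of the last set placed in $P_i$, which may be its initial set. Just before that, the load of $P_i$ was either zero or the least of the $k$ loads, so it was at most $2\Lambda/k$. By~\eqref{eq:cuts}, $\delta(P_i)\le2\Lambda/k+z_i$. The numbers $z_i$ belong to distinct sets, so $\sum_iz_i^p\le2\Lambda$. Using the triangle inequality, $2\Lambda/k=28/\gamma\ge1$, and~\eqref{eq:scale}, we conclude that
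\[
\Big(\sum_{i=1}^k\delta(P_i)^p\Big)^{1/p}
\le k^{1/p}\cdot\frac{2\Lambda}{k}+(2\Lambda)^{1/p}
\le\frac{56}{\gamma}\,k^{1/p}
\le\frac{112}{\gamma}\,\alpha\cdot\opt.\qedhere
\]
\end{proof}

\section{Norm Multiway Cut}\label{sec:norm}

In this section, we prove Theorem~\ref{thm:norm} by running Algorithm~\ref{alg:cover} with a different selection rule. The buckets, the coordinate sets $I_h$, and the use of isolating cuts follow~\cite{CJMMS23}.

Let $\ell=\lfloor\log_2k\rfloor+1$. For $0\le h<\ell$, let $I_h$ be the set of size $2^h$ returned by the oracle. As before, we may assume that $\opt>0$. We guess a number $D$ with $\opt\le D\le2\opt$ by doubling, and put $b_h=\alpha D/\norm{\one_{I_h}}$. After scaling the weights and $D$ by a common factor, we have $b_h\le1$ for all $h$.

\subsection{Covering Procedure}

\begin{lemma}\label{lem:normcover}
In polynomial time, we can cover $V$ by valid sets, each with a type $h\in\{0,\dots,\ell-1\}$, so that
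\begin{enumerate}
\item every set of type $h$ has boundary at most $b_h$;
\item $\sum_hW_h/(2^hb_h)\le14\ell/\gamma$, where $W_h$ is the total boundary of the sets of type $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $j(h)=\lceil\log_2(k/(2^hb_h))\rceil\ge0$. We take $\Lambda=7k\ell/\gamma$ and $L=\max_hj(h)$. Both are polynomial in the input length.

Rank the optimal parts by decreasing boundary, and let bucket $h$ hold those with rank in $[2^h,2^{h+1})$. If $P$ is in bucket $h$, then at least $2^h$ optimal parts have boundary at least $\delta(P)$. By monotonicity and the choice of $I_h$, we get $\delta(P)\norm{\one_{I_h}}\le\opt$, and so $\alpha\,\delta(P)\le b_h$.

Suppose that $\mu(V)\ge\Lambda$. Some bucket $h$ has measure at least $\mu(V)/\ell$, and some part in it has measure at least $\mu(V)/(\ell2^h)$. We run UTC with $\rho=1/(\ell2^h)\in[1/k^2,1/2]$ for every $h$, and thus find a type $h$ and a valid set $S$ with $\delta(S)\le b_h$ and $\mu(S)\ge7k/2^h$. Since $2^{j(h)}\delta(S)\le2k/2^h$ and $k/2^h\ge1$, the pair $(S,j(h))$ satisfies~\eqref{eq:heavy}.

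We use this rule in Algorithm~\ref{alg:cover} in place of Claim~\ref{clm:select}, and give $B_r$ the type of $S_r$. Claims~\ref{clm:stop} and~\ref{clm:pieces} still apply. Item 1 holds because $\delta(B_r)\le\delta(S_r)$. Item 2 follows from $\sum_hkW_h/(2^hb_h)\le\sum_r2^{j_r}\delta(Q_r)\le2\Lambda$.
\end{proof}

\subsection{Uncrossing and Aggregation Procedures}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
For each $i$, compute a set $C_i$ of minimum boundary subject to $C_i\cap T=\{t_i\}$. Since $\delta(C_i)\le\delta(P_i^*)$, we have $\norm{(\delta(C_1),\dots,\delta(C_k))}\le\opt$. If a set $B$ from Lemma~\ref{lem:normcover} contains $t_i$, replace it with $B\setminus C_i$. By~\eqref{eq:cuts} and $\delta(C_i)\le\delta(B)$, this at most doubles its boundary. The resulting sets contain no terminals, and together with $C_1,\dots,C_k$ they cover $V$.

Separately for each $h$, distribute the sets of type $h$ among the $2^h$ indices in $I_h$ by the least-load rule. Each index receives sets of type $h$ with total boundary at most $2W_h/2^h+2b_h$. Let $Z_i$ be the union of $C_i$ and all sets given to index $i$. The sets $Z_i$ cover $V$ and satisfy $Z_i\cap T=\{t_i\}$. Hence Lemma~\ref{lem:uncross} turns them into a multiway cut with $\delta(P_i)\le\delta(Z_i)$. By monotonicity and the triangle inequality, its cost is at most
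\[
\opt+\sum_h\Big(\frac{2W_h}{2^h}+2b_h\Big)\norm{\one_{I_h}}
=\opt+2\alpha D\sum_h\Big(\frac{W_h}{2^hb_h}+1\Big)
=O(\alpha\log k)\cdot\opt.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK14}
N.~Bansal, U.~Feige, R.~Krauthgamer, K.~Makarychev, V.~Nagarajan, J.~Naor, and R.~Schwartz.
Min-max graph partitioning and small set expansion.
\emph{SIAM Journal on Computing}, 43(2):872--904, 2014. arXiv:1110.4319.

\bibitem{BHPZ26}
J.~Brakensiek, N.~Huang, A.~Potechin, and U.~Zwick.
Improved approximation algorithms for multiway cut by large mixtures of new and old rounding schemes.
arXiv:2603.28700, 2026.

\bibitem{CKR00}
G.~C\u{a}linescu, H.~Karloff, and Y.~Rabani.
An improved approximation algorithm for multiway cut.
\emph{Journal of Computer and System Sciences}, 60(3):564--574, 2000.

\bibitem{CJMMS23}
C.~Carlson, J.~Jafarov, K.~Makarychev, Y.~Makarychev, and L.~Shan.
Approximation algorithm for norm multiway cut.
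In \emph{ESA}, pages 32:1--32:14, 2023. arXiv:2308.08373.

\bibitem{CW21}
K.~Chandrasekaran and W.~Wang.
$\ell_p$-norm multiway cut.
In \emph{ESA}, pages 29:1--29:15, 2021. arXiv:2106.14840.

\bibitem{DJPSY94}
E.~Dahlhaus, D.~S. Johnson, C.~H. Papadimitriou, P.~D. Seymour, and M.~Yannakakis.
The complexity of multiterminal cuts.
\emph{SIAM Journal on Computing}, 23(4):864--894, 1994.

\bibitem{Graham66}
R.~L. Graham.
Bounds for certain multiprocessing anomalies.
\emph{Bell System Technical Journal}, 45(9):1563--1581, 1966.

\bibitem{Ishikawa03}
H.~Ishikawa.
Exact optimization for Markov random fields with convex priors.
\emph{IEEE Transactions on Pattern Analysis and Machine Intelligence}, 25(10):1333--1336, 2003.

\bibitem{RST14}
H.~R\"acke, C.~Shah, and H.~T\"aubig.
Computing cut-based hierarchical decompositions in almost linear time.
In \emph{SODA}, pages 227--238, 2014.

\bibitem{ST04}
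Z.~Svitkina and \'E.~Tardos.
Min-max multiway cut.
In \emph{APPROX-RANDOM}, pages 207--218, 2004.

\end{thebibliography}

\end{document}
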